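\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[H\"older Graphs with Prescribed Levi Curvature]
{Smoothness of H\"older Graphs with Prescribed Levi Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an interior gradient estimate for graphs in $\bC^2$ whose Levi curvature is smooth, nowhere zero and nondecreasing in the height. The estimate depends on the solution only through its supremum and a logarithmic modulus of continuity in one direction. As a consequence, every H\"older continuous viscosity solution is smooth, however small the exponent. A modulus of continuity $|\log r|^{-25}$ already suffices.
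\end{abstract}
\maketitle

\section{Introduction}

The Levi curvature of a real hypersurface in $\bC^2$ is the trace of its second fundamental form on the complex tangent line. The problem of prescribing it arose in the study of envelopes of holomorphy \cite{BG,ST}. Write $x=(z,t)\in\bC\times\bR$ and $z=x_1+ix_2$. The graph $\{(z,t+iu(x))\}$ over a domain $\Omega\subset\bC\times\bR$ has Levi curvature $k$ if
\begin{equation}\label{maineq}
\cL u=k(x,u)\,\frac{(1+|Du|^2)^{3/2}}{1+u_t^2},
\end{equation}
where
\begin{gather*}
\cL u=u_{11}+u_{22}+2a_1u_{1t}+2a_2u_{2t}+(a_1^2+a_2^2)u_{tt},\\
a_1=\frac{u_2-u_1u_t}{1+u_t^2},\qquad a_2=-\frac{u_1+u_2u_t}{1+u_t^2}.
\end{gather*}

The coefficient matrix of $\cL$ has rank two, so \eqref{maineq} is elliptic at no point. Citti, Lanconelli and Montanari \cite{CLM} proved that Lipschitz solutions obtained by vanishing viscosity are nevertheless smooth when $k$ has no zeros. This leaves the question of whether a solution can fail to be Lipschitz. For minimal graphs, the answer comes from the interior gradient estimate of Bombieri, De Giorgi and Miranda \cite{BDM}. We know of no counterpart of that estimate for \eqref{maineq} in the literature.

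We answer the question for all H\"older continuous solutions, and for many that are less regular.

\begin{theo}\label{main1}
Let $k\in C^\infty(\Omega\times\bR)$ have no zeros and satisfy $k_u\ge0$. Let $u$ be a viscosity solution to \eqref{maineq} whose modulus of continuity on each compact subset of $\Omega$ is $O(|\log r|^{-25})$ as $r\to0$. Then $u\in C^\infty(\Omega)$. In particular, this holds if $u\in C^\gamma_{loc}(\Omega)$ for some $\gamma>0$.
\end{theo}

The main step is the following a priori estimate. It uses a modulus of continuity only in the variable $t$.

\begin{theo}\label{main2}
Let $R\le1$ and let $u\in C^\infty(\overline{B}_R)$ solve \eqref{maineq}. Suppose that $|u|\le H$ and
\begin{equation}\label{modulus}
|u(z,t)-u(z,t')|\le H\big|\log|t-t'|\big|^{-25}\quad\text{for }0<|t-t'|\le\tfrac12 .
\end{equation}
Suppose also that $|k|\ge H^{-1}$, $k_u\geq 0$ and $\|k\|_{C^2}\le H$ on $\overline B_R\times[-H,H]$. Then
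$$|Du(0)|\le Ce^{3/R},$$
where $C$ depends only on $H$.
\end{theo}

We have not tried to optimize the exponent $25$. Our method does need some power of the logarithm, and it does not decide the case of an arbitrary modulus of continuity. On the other hand, neither the nonvanishing nor the monotonicity of $k$ can be removed.

\begin{ex}\label{exa1}
Every continuous function $u=f(t)$ is a viscosity solution with $k\equiv0$.
\end{ex}

\begin{ex}\label{exa2}
The function $u=(t-|z|^2)^{1/3}$ is a viscosity solution with
$$k=-\frac{4+6ub}{(1+b)^{3/2}(1+9u^4)^{1/2}},\qquad b=\frac{4|z|^2}{1+9u^4}.$$
This $k$ is a smooth function of $(z,u)$ and has no zeros near the origin.
\end{ex}

In Example \ref{exa1}, a test function $\varphi$ has $\varphi_z=0$ at a contact point, so $\cL\varphi=\varphi_{11}+\varphi_{22}$ has the required sign. In Example \ref{exa2}, the equation holds by direct computation where $u\neq0$, and no test function touches $u$ where $u=0$.

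We recall some earlier work. Slodkowski and Tomassini \cite{ST} constructed Lipschitz viscosity solutions of the Dirichlet problem by elliptic regularization. Da Lio and Montanari \cite{DM} obtained existence and uniqueness results that include higher dimensions. The gradient bounds in these works are global and come from regular boundary values. Citti \cite{Ci} proved that $C^{2,\gamma}$ solutions are smooth, working with vector fields that depend on the solution and whose commutator gives the missing direction when $k\neq0$. The same vector fields are the basis of \cite{CLM}, and we use them throughout. For the total Levi curvature in higher dimensions, Guti\'errez, Lanconelli and Montanari \cite{GLM} found Lipschitz solutions that are not smooth.

For a mean curvature type equation, a steep graph is elliptic in the vertical direction, and this forces steep parts to be tall. For \eqref{maineq}, the vertical direction can be exactly the missing one when $|u_t|$ is large. It has to be recovered from a commutator, before any regularity of the vector fields is known. We do this by a subelliptic estimate of order $1/2$ on the curves $\{z=\text{const}\}$ of the graph, in the spirit of H\"ormander \cite{Ho} and Kohn \cite{Ko}. The new point is to measure it in a parameter that collapses the parts of each curve which are not steep, so that these parts never enter the estimate. By \eqref{modulus}, the steep arcs are short. A Hardy type inequality and De Giorgi's level set iteration then show that the steep set is too small to exist.

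{\it Organization.} Section \ref{sec2} recalls the notions of solution and collects the differential identities we need. Section \ref{sec3} contains two pointwise estimates. We prove Theorem \ref{main2} in Section \ref{sec4} and deduce Theorem \ref{main1} in Section \ref{sec5}.

\section{Preliminary}\label{sec2}

For a $C^2$ function $\varphi$, $s\in\bR$ and $\eps\ge0$, put
$$F_\eps[\varphi](x,s)=\cL\varphi+\eps^2\frac{\varphi_{tt}}{1+\varphi_t^2}-k(x,s)\frac{(1+|D\varphi|^2)^{3/2}}{1+\varphi_t^2}.$$

\begin{defi}
A continuous function $u$ is a viscosity solution to \eqref{maineq} if, for every $C^2$ function $\varphi$, we have $F_0[\varphi](x,u(x))\ge0$ at each local maximum point $x$ of $u-\varphi$, and $F_0[\varphi](x,u(x))\le0$ at each local minimum point.
\end{defi}

For $\eps>0$, the regularized equation
\begin{equation}\label{regeq}
F_\eps[v](x,v(x))=0
\end{equation}
is elliptic. We use the main theorem of \cite{CLM} in the following form.

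\begin{lem}[\cite{CLM}]\label{CLM}
Let $k\in C^\infty(\Omega\times\bR)$ have no zeros. Let $v_j$ be smooth solutions to \eqref{regeq} with $\eps=\eps_j\to0$. If $|v_j|+|Dv_j|$ is bounded uniformly in $j$ and $v_j\to v$ uniformly, then $v$ is a smooth solution to \eqref{maineq}.
\end{lem}

From now until the end of Section \ref{sec4}, $u$ and $k$ are as in Theorem \ref{main2}, and $C,c$ denote positive constants depending only on $H$. Replacing $u$ by $-u(z,-t)$ if necessary, we assume $k>0$. Derivatives of $k$ will mean derivatives of the composite function $k(x,u(x))$. Define
$$\theta=\arctan u_t,\quad a=a_1-ia_2=\frac{2iu_z}{1-iu_t},\quad Z=\p_z+\frac a2\,\p_t,\quad T=\cos\theta\,\p_t,$$
$$V=\sqrt{1+|Du|^2},\qquad W=\sqrt{1+|a|^2}=V\cos\theta,\qquad g=-\log\cos\theta .$$
Thus $\cL u=4D^2u(Z,\bar Z)$, and $T$ is differentiation with respect to the arc length $ds=dt/\cos\theta$ of the curves $t\mapsto t+iu(z,t)$. We also write
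$$\lambda=\tfrac12kW^3,\quad \alpha=Za,\quad\beta=Z\theta,\quad\kappa=T\theta,\quad \xi=\frac{\beta}{\cos\theta},\quad\eta=\frac{\lambda a}{W^2}.$$
Finally, let $\Delta=\frac12(Z\bar Z+\bar ZZ)$, and let $\cD f=\real(ie^{i\theta}\bar\eta\,Zf)$ for real $f$. Since $ie^{i\theta}\bar a=2u_{\bar z}\cos\theta$, we have
\begin{equation}\label{drift}
\cD f=\frac{kW^2}{4V}\,Du\cdot Df-\frac\lambda2\sin\theta\,f_t .
\end{equation}

\begin{lem}\label{identities}
The following identities hold:
\begin{gather}
[Z,\bar Z]=-i\lambda T,\quad [Z,T]=-i\beta T,\quad \bar Za=i\lambda e^{i\theta},\quad Ta=2ie^{i\theta}\beta,\label{comm}\\
\Delta\theta=\tfrac12T\lambda=3\cD\theta+\tfrac14W^3Tk,\qquad \Delta a=e^{i\theta}(iZ\lambda-2\lambda\beta),\label{theta}\\
\Delta\kappa=\tfrac12\lambda\kappa^2-|\beta|^2\kappa+2\real(i\bar\beta Z\kappa)+\tfrac12TT\lambda.\label{kappa}
\end{gather}
Moreover,
\begin{gather}
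\Delta g\ge|\xi|^2+3\cD g-CW^3,\label{g}\\
(\Delta-\cD)\log V\ge|\xi-\eta|^2-CW^2.\label{V}
\end{gather}
\end{lem}

\begin{proof}
The function $w=t+iu$ satisfies $Z\bar w=0$, $Zw=a$ and $Tw=e^{i\theta}$. Expanding $\bar ZZ\bar w=0$ gives $(1-iu_t)\bar Za=\frac i2\cL u$. By \eqref{maineq}, this is $\bar Za=i\lambda e^{i\theta}$. Both commutators in \eqref{comm} annihilate $z$ and $\bar z$, so they are multiples of $T$. Applying them to $w$ and $\bar w$ gives the rest of \eqref{comm}.

Next, $T\bar Za=\bar ZTa-i\bar\beta Ta=2ie^{i\theta}\bar Z\beta$. Comparing with $T(i\lambda e^{i\theta})$, and applying $[Z,T]$ to $\theta$, we get
\begin{equation}\label{beta}
\bar Z\beta=\tfrac12T\lambda+\tfrac i2\lambda\kappa,\qquad T\beta=Z\kappa+i\beta\kappa .
\end{equation}
Now \eqref{theta} follows from
$$\Delta\theta=\real\bar Z\beta,\qquad \lambda T\log W=2\cD\theta,\qquad\Delta a=Z\bar Za+\tfrac i2\lambda Ta.$$
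Identity \eqref{kappa} is the real part of
$$\bar ZZ\kappa=T\bar Z\beta+i\bar\beta T\beta-i\kappa\bar Z\beta-i\beta\bar Z\kappa .$$

By \eqref{theta},
\begin{equation}\label{gexact}
\Delta g=|\xi|^2+3\cD g+\tfrac14W^3\sin\theta\,\p_tk .
\end{equation}
As $k_u\ge0$, we have $\sin\theta\,\p_tk\ge-C$, which proves \eqref{g}. The formula for $\Delta a$ gives
\begin{equation*}
\begin{split}
\Delta\log W={}&\frac{|\alpha|^2+\lambda^2}{2W^2}-2|Z\log W|^2+3\cD\log W\\
&-2\real(e^{i\theta}\bar\eta\beta)+\frac{\cD k}{k}.
\end{split}
\end{equation*}
We have $\bar a\alpha/W^2=2Z\log W+ie^{-i\theta}\eta$. Taking squared moduli yields
$$\frac{|\alpha|^2+\lambda^2}{2W^2}-2|Z\log W|^2=\frac{|\alpha|^2+\lambda^2}{2W^4}+|\eta|^2-2\cD\log W .$$
We add \eqref{gexact}, and use $\log V=\log W+g$, formula \eqref{drift} and
$$2\cD g-2\real(e^{i\theta}\bar\eta\beta)=-2\real(\bar\eta\xi).$$
The result is
$$(\Delta-\cD)\log V=|\xi-\eta|^2+\frac{|\alpha|^2+\lambda^2}{2W^4}+\frac{W^2}{4V}Du\cdot Dk .$$
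Since $k_u\ge0$ gives $Du\cdot Dk\ge-CV$, this proves \eqref{V}.
\end{proof}

For a real $C^2$ function $f$, \eqref{comm} and \eqref{drift} give
\begin{equation}\label{cutoff}
\begin{split}
\Delta f&=D^2f(Z,\bar Z)-\frac\lambda2\sin\theta\,f_t,\\
(\Delta-\cD)f&=D^2f(Z,\bar Z)-\frac{kW^2}{4V}Du\cdot Df .
\end{split}
\end{equation}

We shall integrate with respect to $d\mu=ds\,dx_1dx_2$. The vector field $(1-iu_t)Z=(1-iu_t)\p_z+iu_z\p_t$ is divergence free. Applying it to $e^{i\theta}f$, we obtain for compactly supported $f$
\begin{equation}\label{parts}
\p_z\int f\,ds=\int(Zf+i\beta f)\,ds,\qquad \int(Zf+i\beta f)\,d\mu=0 .
\end{equation}

\section{Two pointwise estimates}\label{sec3}

In this section, $B_r$ is any ball contained in $B_R$, with center $x_0$, and $\zeta=1-|x-x_0|^2/r^2$. We first bound the full gradient by $u_t$. It will be important that the bound is linear.

\begin{lem}\label{linear}
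If $\sqrt{1+u_t^2}\le\Lambda$ on $B_r$, then $V\le C\Lambda/r$ on $B_{r/2}$.
\end{lem}

\begin{proof}
Let $E=e^{2g}=1+u_t^2$. By \eqref{g} and $Zg=\xi\sin\theta$,
$$\frac{(\Delta-\cD)E}{E}\ge(2+4\sin^2\theta)|\xi|^2+4\sin\theta\real(ie^{i\theta}\bar\eta\xi)-CW^3 .$$
When $\xi=\eta$, the first two terms add up to $2|\eta|^2$. In general their sum is therefore at least
$$2|\eta|^2-16|\eta||\xi-\eta|\ge|\eta|^2-64|\xi-\eta|^2 .$$
Consider
$$Q=\log V+\frac{E}{64\Lambda^2}+\log\zeta .$$
By \eqref{V}, \eqref{cutoff} and $E\le\Lambda^2$, at a maximum point of $Q$ we have
$$0\ge(\Delta-\cD)Q\ge\frac{E}{64\Lambda^2}\left(|\eta|^2-CW^3\right)-\frac{CW^2}{r^2\zeta^2}.$$
Recall that $|\eta|^2=\frac14k^2W^2(W^2-1)$ and $V^2=EW^2$. If $W$ exceeds a suitable constant, the inequality gives $cV^2/\Lambda^2\le C/(r\zeta)^2$. Otherwise $V\le C\Lambda$. In both cases $\max Q\le\log(C\Lambda/r)$.
\end{proof}

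The second estimate is a one-sided bound for the curvature $\kappa$. Any polynomial bound will do, since only its logarithm matters later.

\begin{lem}\label{onesided}
Let $M\ge\max\{2,1/r\}$. If $V\le M$ on $B_r$, then $\kappa\le M^C$ on $B_{r/2}$.
\end{lem}

\begin{proof}
We write $P$ for positive quantities bounded by $M^C$. Put
$$h=\cos\theta-\frac1{2M}\ge\frac1{2M},\qquad m=\frac{\sin\theta}{h}.$$
Consider a maximum point of $\zeta^2\kappa/h$. We may assume that the maximum is positive and that $\kappa\ge1$ there. At this point,
$$Z\log\kappa=-m\beta-2Z\log\zeta .$$
By \eqref{comm}, \eqref{theta} and \eqref{beta},
$$|T\lambda|\le P(1+|\beta|),\qquad |TT\lambda|\le P\left(|\beta|^2+(1+|\beta|)\kappa+|Z\kappa|\right).$$
Since $\real(im|\beta|^2)=0$, equation \eqref{kappa} gives
$$\Delta\log\kappa\ge\frac{\lambda\kappa}2-(1+m^2)|\beta|^2-P\left(\frac{|\beta|^2}{\kappa}+\frac{|\beta|}{\zeta}+\frac1{\zeta^2}\right).$$
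On the other hand,
\begin{equation*}
\begin{split}
-\Delta\log h&=\left(\frac{\cos\theta}{h}+m^2\right)|\beta|^2+m\Delta\theta\\
&\ge\left(1+\frac1{2M}+m^2\right)|\beta|^2-P(1+|\beta|).
\end{split}
\end{equation*}
Adding these inequalities and $2\Delta\log\zeta\ge-P/\zeta^2$, we obtain
$$0\ge c\kappa+\left(\frac1{2M}-\frac P\kappa\right)|\beta|^2-\frac{P|\beta|}{\zeta}-\frac P{\zeta^2}.$$
Either $\kappa\le4MP$, or the term in $|\beta|^2$ absorbs the term in $|\beta|$. In both cases $\zeta^2\kappa/h\le M^C$.
\end{proof}

\section{The interior gradient estimate}\label{sec4}

We begin with the subelliptic estimate. Let $f,\chi\in C_c^\infty(B_R)$ take values in $[0,1]$, with $\chi=1$ near $\supp f$. For fixed $z$, introduce the parameter
$$\sigma(z,t)=\int_{-\infty}^t\chi^2\,ds .$$
It is nondecreasing in $t$, and $f$ vanishes on every interval on which $\sigma$ is constant. Hence $F_z(\sigma(z,t))=f(z,t)$ defines a function $F_z\in C_c^\infty(\bR)$, taken to be zero outside the range of $\sigma$. On $\supp f$ we have $d\sigma=ds$.

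\begin{lem}\label{subelliptic}
For every $\rho>0$,
$$\frac1\rho\int_{\bC}\|F_z(\cdot+\rho)-F_z\|_{L^2(\bR)}^2\,dx_1dx_2\le C\mathcal E,$$
where
$$\mathcal E=\int\left(|Zf|^2+|Z\chi|^2+\chi^2|\beta|^2+\chi^2|Z\lambda|^2\right)d\mu .$$
\end{lem}

\begin{proof}
Let $K=K(y)\in C_c^\infty(\bR)$ be real, with $\|K\|_{L^1}\le3$ and $\|yK'\|_{L^1}\le3$. Define
$$\psi(z,t)=(K*F_z)(\sigma(z,t))=\int K\big(\sigma(z,t)-\sigma(z,\tilde t)\big)f(z,\tilde t)\,d\tilde s ,$$
so that $|\psi|\le3$. A tilde will indicate evaluation at $(z,\tilde t)$. By \eqref{parts},
$$Z\psi=\int K(\sigma-\tilde\sigma)\big(\widetilde{Zf}+i\tilde\beta\tilde f\big)\,d\tilde s+\int K'(\sigma-\tilde\sigma)\big(Z\sigma-\widetilde{Z\sigma}\big)\tilde f\,d\tilde s .$$
From $T\sigma=\chi^2$ and \eqref{comm} we get $TZ\sigma=2\chi Z\chi+i\beta\chi^2$. Hence
$$Z\sigma-\widetilde{Z\sigma}=\int_{\tilde\sigma}^{\sigma}b,\qquad b=\frac{2Z\chi}{\chi}+i\beta .$$
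Here $b$ is regarded as a function of $\sigma$. It is defined almost everywhere on the range of $\sigma$, and we extend it by zero. It satisfies
$$\|b\|_{L^2(\bR)}^2\le\int\left(8|Z\chi|^2+2\chi^2|\beta|^2\right)ds.$$
The second integral in $Z\psi$ is bounded in modulus by
$$\int_\bR|yK'(y)|\int_0^1|b(\sigma-\tau y)|\,d\tau\,dy .$$
We apply Minkowski's inequality in $L^2(d\sigma)$ to both integrals and then integrate in $z$. This gives
\begin{equation}\label{Zpsi}
\int_{\supp f}|Z\psi|^2\,d\mu\le C\mathcal E .
\end{equation}

Now multiply $[Z,\bar Z]f=-i\lambda Tf$ by $\psi/\lambda$ and integrate by parts using \eqref{parts}. Since $\lambda\ge c$, \eqref{Zpsi} yields
$$\left|\int\psi\,Tf\,d\mu\right|\le2\int\left(\Big|Z\frac\psi\lambda\Big|+\frac{|\beta\psi|}{\lambda}\right)|Zf|\,d\mu\le C\mathcal E .$$
For fixed $z$, we have $\int\psi\,Tf\,ds=\int_\bR(K*F_z)F_z'$. Let $K$ run through mollifications of
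$$K_\rho=\rho^{-1}\left(\mathbf 1_{(-\rho,0)}-\mathbf 1_{(0,\rho)}\right).$$
As $K_\rho'=\rho^{-1}(\delta_{-\rho}-2\delta_0+\delta_\rho)$, sufficiently fine mollifications satisfy the two bounds required of $K$. In the limit,
$$\int_\bR(K_\rho*F_z)F_z'=\frac1\rho\|F_z(\cdot+\rho)-F_z\|_{L^2}^2 ,$$
and the lemma follows.
\end{proof}

Half a derivative does not control point values. The next elementary inequality compensates for this with a logarithmic loss.

\begin{lem}\label{hardy}
Let $F\in L^2(\bR)$ be real, $\ell>0$, $n\in\mathbb N$ and $\rho_j=2^{j-n}\ell$. Suppose that every interval of length $\ell$ contains an interval of length $2\rho_0$ on which $F=0$. Then, with $G(\rho)=\|F(\cdot+\rho)-F\|^2_{L^2}$,
$$\|F\|_{L^2}^2\le\frac1\ell\int_0^\ell G(\rho)\,d\rho+n\ell\sum_{j=0}^{n-1}\frac{G(\rho_j)}{\rho_j}.$$
\end{lem}

\begin{proof}
Partition $\bR$ into intervals $I$ of length $\ell$, and write $F_I$ for the mean of $F$ over $I$. Then
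$$\int_IF^2=\frac1{2\ell}\iint_{I\times I}|F(y)-F(y')|^2\,dy\,dy'+\ell F_I^2 .$$
The sum of the first terms over all $I$ is at most $\ell^{-1}\int_0^\ell G$. Each $I$ has a chain of dyadic subintervals $I_0\subset\dots\subset I_n=I$ with $|I_j|=\rho_j$ and $F=0$ on $I_0$. Therefore
$$F_I^2\le n\sum_{j<n}|F_{I_{j+1}}-F_{I_j}|^2\le n\sum_{j<n}\frac1{\rho_j}\int_I|F(\cdot+\rho_j)-F|^2 .$$
Summing over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $x_0=(z_0,t_0)$ be a maximum point of $g-(R-|x|)^{-1}$ in $B_R$. It suffices to show that the maximum is at most $C$. Indeed, then $g\le C+2/R$ on $B_{R/2}$, and Lemma \ref{linear} gives the theorem.

We may assume that the maximum is positive. Put
$$N=g(x_0),\qquad\Lambda=e^N,\qquad r=\frac1{16N^2}.$$
We suppose that $N$ is large and reach a contradiction in four steps.

{\it 1.\,The steep set.}

Let $d_0=R-|x_0|$. Then $N>1/d_0$, so $4r\le d_0^2/4$. The choice of $x_0$ gives $g\le N+\frac13$ on $B_{4r}(x_0)$, and hence $\sqrt{1+u_t^2}\le2\Lambda$ there. By Lemmas \ref{linear} and \ref{onesided},
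\begin{equation}\label{local}
V\le C\Lambda/r,\qquad\kappa\le\Lambda^C\qquad\text{on }B_r(x_0).
\end{equation}
Define
$$q=g-N-\frac{2|x-x_0|^2}{r^2},\qquad U_\nu=\{x\in B_r(x_0):q(x)>\nu\}.$$
The set $U_{-1}$ is relatively compact in $B_r(x_0)$, and on it
\begin{equation}\label{steep}
\cos\theta\le e/\Lambda,\qquad W\le C/r .
\end{equation}

We claim that
\begin{equation}\label{volume}
\mu(U_{-1})\le C\Lambda,\qquad\mu(U_{-1/2})\ge\Lambda^{-C}.
\end{equation}
The first bound is immediate. For the second, \eqref{local} gives $u_{tt}=\kappa/\cos^3\theta\le\Lambda^C$. Hence $|u_t(z_0,\cdot)|\ge0.9\Lambda$ on an interval $I$ of length $\tau=\Lambda^{-C}$ with endpoint $t_0$. It lies to the left of $t_0$ if $u_t(x_0)>0$, and to the right otherwise. If $|z-z_0|\le\tau/\Lambda$, the increments of $u(z,\cdot)$ and $u(z_0,\cdot)$ over $I$ differ by at most $C\tau/r$. Thus
$$\int_I|u_t(z,t)|\,dt\ge0.8\Lambda\tau.$$
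As $|u_t|\le2\Lambda$, we have $|u_t(z,\cdot)|\ge0.7\Lambda$ on a subset of $I$ of measure at least $\tau/13$. All these points belong to $U_{-1/2}$, which proves \eqref{volume}.

{\it 2.\,Energy estimates.}

By \eqref{g}, \eqref{cutoff} and \eqref{steep}, on $U_{-1}$ we have
$$\Delta q\ge\tfrac12|\xi|^2-Cr^{-4},\qquad|Zq|\le|\xi|+Cr^{-2},\qquad|\beta|\le e|\xi|/\Lambda .$$
Fix $\nu\in[-1,0]$. If $\phi$ is smooth, nondecreasing and zero on $(-\infty,\nu]$, then \eqref{parts} gives
$$\int\phi(q)\Delta q\,d\mu\le\int\phi(q)|\beta||Zq|\,d\mu .$$
Letting $\phi$ increase to the characteristic function of $(\nu,\infty)$, we obtain
\begin{equation}\label{energy}
\int_{U_\nu}\left(|\xi|^2+|\beta|^2+|Zq|^2\right)d\mu\le Cr^{-4}\mu(U_\nu).
\end{equation}

Let $m=\lceil N\rceil$ and $\delta=1/(6m)$. Choose $\chi$ and $f$ to be smooth functions of $q$, with values in $[0,1]$ and slopes at most $2/\delta$, such that
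$$\chi=\begin{cases}0,&q\le\nu,\\1,&q\ge\nu+\delta,\end{cases}\qquad\qquad f=\begin{cases}0,&q\le\nu+2\delta,\\1,&q\ge\nu+3\delta.\end{cases}$$
We extend them by zero outside $B_r(x_0)$. On $U_{-1}$, \eqref{comm} and \eqref{steep} give
$$\big|Z|a|^2\big|\le C(r^{-1}|\alpha|+r^{-4}),\qquad|Z\lambda|\le C(r^{-2}|\alpha|+r^{-5}).$$
Hence, by \eqref{theta},
$$\Delta|a|^2\ge|\alpha|^2-2|a||\Delta a|\ge\tfrac12|\alpha|^2-Cr^{-2}|\beta|^2-Cr^{-6}.$$
We multiply by $\chi^2$, integrate by parts and use \eqref{energy}. This gives
\begin{equation*}
\begin{split}
\int\chi^2|\alpha|^2\,d\mu&\le C\int\left(r^{-2}|Z\chi|^2+r^{-2}\chi^2|\beta|^2+r^{-6}\chi^2\right)d\mu\\
&\le Cr^{-6}\delta^{-2}\mu(U_\nu).
\end{split}
\end{equation*}
The quantity $\mathcal E$ of Lemma \ref{subelliptic} therefore satisfies
\begin{equation}\label{E}
\mathcal E\le Cr^{-10}\delta^{-2}\mu(U_\nu)\le CN^{22}\mu(U_\nu).
\end{equation}

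{\it 3.\,Zeros of $F_z$.}

Fix $z$. A point at which $f(z,\cdot)\neq0$ lies in a component $J$ of $\{t:(z,t)\in U_{\nu+\delta}\}$. On $J$, the parameter $\sigma$ is arc length, $u_t$ has one sign, and $|u_t|\ge\Lambda/3$. Since $|u|\le H$, the interval $J$ has $t$-length at most $6H/\Lambda$. Its arc length is at most twice the increment of $|u-u(z,\inf J)|$ over $J$. By \eqref{modulus}, it is at most
$$\ell_0=CN^{-25}.$$

As $Tg=\kappa\tan\theta$, \eqref{local} shows that either $Tq\le\Lambda^C$ throughout $J$, or $Tq\ge-\Lambda^C$ throughout $J$. The function $q$ equals $\nu+\delta$ at both ends of $J$ and exceeds $\nu+2\delta$ somewhere inside. So at one of the two ends, $J$ contains an arc of length at least $\delta\Lambda^{-C}$ on which $f=0$.

Put $\ell=3\ell_0$, and choose $n\le CN$ with $2^{1-n}\ell\le\min\{\ell_0,\delta\Lambda^{-C}\}$. Take any interval of length $\ell$. Either $F_z$ vanishes on its middle third, or the interval contains $\sigma(J)$ for some $J$ as above. In both cases it contains an interval of length $2^{1-n}\ell$ on which $F_z=0$. Thus Lemma \ref{hardy} applies to every $F_z$, with the same $\ell$ and $n$.

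{\it 4.\,Iteration.}

Combining Lemmas \ref{hardy} and \ref{subelliptic} with \eqref{E}, we get
$$\mu(U_{\nu+3\delta})\le\int_{\bC}\|F_z\|^2_{L^2}\,dx_1dx_2\le Cn^2\ell\,\mathcal E\le\frac CN\,\mu(U_\nu).$$
We apply this $m$ times, starting from $\nu=-1$. By \eqref{volume},
$$e^{-CN}\le\mu(U_{-1/2})\le Ce^N\left(\frac CN\right)^N .$$
This is impossible for large $N$. Hence $N\le C$.
\end{proof}

\section{Smoothness of viscosity solutions}\label{sec5}

In this section we approximate a viscosity solution by smooth ones. Theorem \ref{main1} is local, so we work near the origin. Replace $k(x,s)$ by $k(x,\vartheta(s))$, where $\vartheta$ is smooth, bounded, nondecreasing and equal to the identity on the range of $u$. We may then assume that $1/|k|$ and $\|k\|_{C^2}$ are bounded uniformly in $s\in\bR$.

The following existence result is of the type proved in \cite{ST}. We include the proof for small balls, where no further condition on $k$ is needed.

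\begin{lem}\label{dirichlet}
There are $R_0$ and $C$, depending only on $k$, with the following property. For $R\le R_0$, $\varphi\in C^\infty(\overline B_R)$ and $\eps\in(0,1]$, equation \eqref{regeq} has a solution $v\in C^\infty(\overline B_R)$ with $v=\varphi$ on $\p B_R$, and
$$\|v\|_{C^1}\le C(1+\|\varphi\|_{C^2}),\qquad\sup_{B_R}|Dv|\le C\Big(1+\sup_{\p B_R}|Dv|\Big).$$
\end{lem}

\begin{proof}
Let $V=\sqrt{1+|Dv|^2}$. After multiplication by $1+v_t^2$, the equation reads $A^{ij}v_{ij}=kV^3$. Here $A=\sum_{l=1}^3X_l\otimes X_l$, with
$$X_1=(1,-v_t,v_2),\qquad X_2=(v_t,1,-v_1),\qquad X_3=(0,0,\eps).$$
This matrix is positive definite, and $V^2\le\operatorname{tr}A\le3V^2$. By the Leray-Schauder theory \cite[Theorem 13.8]{GT} and elliptic regularity, it suffices to prove the estimates for solutions of
$$A^{ij}v_{ij}=\tau kV^3,\qquad v|_{\p B_R}=\tau\varphi,$$
uniformly in $\tau\in[0,1]$.

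Let $\varphi^\pm=\tau\varphi\pm M(R^2-|x|^2)$ with $M=C(1+\|\varphi\|_{C^2})$, so that $\mp D^2\varphi^\pm\ge MI$. At an interior maximum of $v-\varphi^+$ or of $\varphi^--v$ we would have
$$M\le\sup|k|\,V\le\sup|k|\,(1+|D\varphi|+2MR).$$
This fails for $R_0$ small and $C$ large. Hence $\varphi^-\le v\le\varphi^+$, which bounds $v$ in $B_R$ and $Dv$ on $\p B_R$.

Next put $S^2=\sum_l|D^2v\,X_l|^2$. Differentiate the equation in the direction $Dv$. Since the $X_l$ are affine in $Dv$ and $k_u\ge0$, we get
$$A^{ij}(\log V)_{ij}\ge\frac{S^2}{V^2}-CS|D\log V|-CV^2\left(1+|D\log V|^2\right).$$
Where $|D\log V|\le1$, the right side is at least $-C_1V^2$, with $C_1$ depending only on $k$. If $2C_1R_0\le1$, it follows that $\log V+C_1|x|^2$ has no interior maximum. This completes both estimates.
\end{proof}

We also need the linearization of the equation at a smooth solution $v$. When $v$ is varied in the direction $\psi$, the variation of $a$ is $2iZ\psi/(1-iv_t)$. Hence
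\begin{equation}\label{linearized}
\begin{split}
\frac{d}{d\tau}\Big|_{\tau=0}&F_0[v+\tau\psi](x,v(x))\\
&=4D^2\psi(Z,\bar Z)+O(|D^2v||Z\psi|)+O(|D\psi|).
\end{split}
\end{equation}
The implied constants depend only on $k$ and $\sup|Dv|$.

\begin{proof}[Proof of Theorem \ref{main1}]
Fix a small ball $B=B_R\Subset\Omega$ with $R\le R_0$.

{\it 1.\,Approximation by smooth solutions.}

Let $\varphi_\delta$ be the mollification of $u$ at scale $\delta$. On $\overline B$,
$$|\varphi_\delta-u|\le C|\log\delta|^{-25},\qquad\|\varphi_\delta\|_{C^2}\le C\delta^{-2}.$$
Apply Lemma \ref{dirichlet} to $\varphi_\delta$, let $\eps\to0$ along a subsequence, and use Lemma \ref{CLM}. We obtain a solution $v^\delta\in C^\infty(B)\cap C^{0,1}(\overline B)$ of \eqref{maineq} with boundary values $\varphi_\delta$ and $|Dv^\delta|\le C\delta^{-2}$. We claim that
\begin{equation}\label{close}
\max_{\overline B}|u-v^\delta|=\max_{\p B}|u-v^\delta|\le C|\log\delta|^{-25}.
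\end{equation}

Suppose that $\max_{\overline B}(u-v^\delta)>\max_{\p B}|u-v^\delta|$. Choose a compact set $E\subset B$ that contains all maximum points in its interior. For $\psi=-e^{Mx_1}$ with $M$ large, \eqref{linearized} is negative on $E$. For small $\tau>0$, the function $u-v^\delta-\tau\psi$ attains its maximum at a point $x\in E$ with $u(x)>v^\delta(x)$. Since $k_u\ge0$,
$$0\le F_0[v^\delta+\tau\psi](x,u(x))\le F_0[v^\delta+\tau\psi](x,v^\delta(x))<0,$$
a contradiction. The same argument applies to $v^\delta-u$, and \eqref{close} follows.

{\it 2.\,A uniform gradient bound.}

If $|x-y|\le\delta^4$, then $|v^\delta(x)-v^\delta(y)|\le C|x-y|^{1/2}$. If $\delta^4\le|x-y|\le\frac12$, then \eqref{close} and the hypothesis on $u$ give
$$|v^\delta(x)-v^\delta(y)|\le C\big|\log|x-y|\big|^{-25}.$$
So the functions $v^\delta$ satisfy the hypotheses of Theorem \ref{main2} on closed balls in $B$, with $H$ independent of $\delta$. Consequently $|Dv^\delta|\le L$ on $B_{R/2}$, with $L$ independent of $\delta$. In particular, $u$ is Lipschitz there.

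{\it 3.\,Smoothness.}

It remains to realize $u$ as a limit of the kind required in Lemma \ref{CLM}. Let $R'<R/2$ and
$$\psi=e^{MR'^2}-e^{M|x|^2}.$$
For $v=v^\delta$, the expression \eqref{linearized} is bounded above on $\overline B_{R'}$ by
$$-e^{M|x|^2}\Big(4M^2\big|Z|x|^2\big|^2+4M-C_\delta M\big|Z|x|^2\big|-C_LMR'\Big),$$
where $C_L$ depends only on $k$ and $L$. Fix $R'$ with $C_LR'\le1$, independently of $\delta$. Then this bound is negative for $M$ large, depending on $\delta$.

Choose $\tau>0$ small, with $\tau\|\psi\|_{C^1}\le\delta$, and then $\eps\in(0,\delta)$ small, so that
$$\pm F_\eps[v^\delta\pm\tau\psi](x,v^\delta(x))<0\quad\text{on }\overline B_{R'}.$$
Let $v^\delta_\eps$ be the solution of \eqref{regeq} on $B_{R'}$ with boundary values $v^\delta$, given by Lemma \ref{dirichlet}. As $k_u\ge0$, the maximum principle gives $|v^\delta_\eps-v^\delta|\le\tau\psi$. Hence $|Dv^\delta_\eps|\le L+1$ on $\p B_{R'}$. By Lemma \ref{dirichlet}, $|Dv^\delta_\eps|$ is bounded on $B_{R'}$ independently of $\delta$. Finally, $v^\delta_\eps\to u$ uniformly as $\delta\to0$. Lemma \ref{CLM} now shows that $u$ is smooth in $B_{R'}$.
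\end{proof}

\end{document}
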